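\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\gp}[2]{\langle #1\rangle_{#2}}

\title{\textbf{Bochi-type inequalities for the Weil--Petersson metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Breuillard and Fujiwara about finite sets of mapping classes acting on the Weil--Petersson completion of Teichm\"uller space. The joint minimal displacement of such a set is bounded linearly by the translation length of a positive word of bounded length. For two Dehn twists the bound holds with a purely additive error. For general sets this is possible only when the space is Gromov hyperbolic. We also prove the Berger--Wang identity for this metric.
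\end{abstract}

\paragraph{Mathematics Subject Classification (2020).} 20F65, 32G15, 57K20, 53C23.
\paragraph{Keywords.} Weil--Petersson metric, Dehn twist, stable length, joint spectral radius.

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of finite type and negative Euler characteristic, and let $\xi\ge1$ be the number of curves in a pants decomposition. Let $(X,d)$ be the completion of its Teichm\"uller space for the Weil--Petersson metric. This is a CAT(0) space on which the extended mapping class group $G$ acts by isometries \cite{Wo}. It is not proper, and it is Gromov hyperbolic exactly when $\xi\le2$ \cite{BrF}.

For a finite non-empty set $S$ of isometries, let $S^n$ be the set of products of $n$ elements of $S$, and put $|S|_x=\max_{s\in S}d(x,sx)$. We never assume that $S$ is symmetric. The \emph{joint minimal displacement} and the \emph{joint stable length} of $S$ are
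\[
L(S)=\inf_x|S|_x,\qquad \ell(S)=\lim_{n\to\infty}\frac{|S^n|_x}{n}=\inf_n\frac{|S^n|_x}{n}.
\]
The \emph{stable length} of an isometry $f$ is $\tau(f)=\ell(\{f\})$. In a CAT(0) space it equals $\inf_xd(x,fx)$. Setting
\[
\lambda_k(S)=\max_{1\le j\le k}\ \max_{f\in S^j}\frac{\tau(f)}{j},
\]
we always have $\lambda_k(S)\le\ell(S)\le L(S)$.

Bounds in the opposite direction are modelled on the theorems of Berger--Wang \cite{BW} and Bochi \cite{Bo} on the joint spectral radius. In a $\delta$-hyperbolic space, Oreg\'on-Reyes \cite{OR} proved that $\lambda_k(S)\to\ell(S)$. If the space is also geodesic, Breuillard and Fujiwara \cite[Thm.~1.4]{BF} proved that
\begin{equation}\label{eq:BF}
L(S)\le\lambda_2(S)+K,
\end{equation}
where $K$ depends only on $\delta$. They gave a version with a multiplicative constant for symmetric spaces of non-compact type, and showed that such statements fail in Euclidean spaces. They asked whether $X$ satisfies a Bochi-type inequality, and in particular whether a pair of Dehn twists does \cite[\S14, Question~1]{BF}.

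We begin with an estimate for a single mapping class. It has no analogue in the Euclidean plane, because of rotations by small angles.

\begin{theorem}\label{thm:one}
There is $C=C(\Sigma)$ such that for all $f\in G$, $x\in X$ and $n\ge1$,
\begin{equation}\label{eq:one}
d(x,f^nx)\le n\,\tau(f)+C\big(d(x,fx)+1\big).
\end{equation}
\end{theorem}

The next two theorems answer the two parts of the question.

\begin{theorem}\label{thm:bochi}
There are $k=k(\Sigma)$ and $C=C(\Sigma)$ such that every finite set $S\subset G$ satisfies
\[
L(S)\le C\lambda_k(S)+C.
\]
\end{theorem}

For two Dehn twists the exact form \eqref{eq:BF} holds on every surface. Write $X_\alpha$ for the set of points of $X$ at which the curve $\alpha$ is pinched.

\begin{theorem}\label{thm:twists}
There is $K=K(\Sigma)$ with the following property. If $a,b$ are non-zero powers of the Dehn twists about curves $\alpha,\beta$, then
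\[
d(X_\alpha,X_\beta)-K\le\frac{\tau(ab)}2\le L(\{a,b\})\le d(X_\alpha,X_\beta).
\]
In particular $L(\{a,b\})\le\lambda_2(\{a,b\})+K$.
\end{theorem}

The closest earlier results for mapping classes concern their actions on hyperbolic spaces. Mangahas \cite{Ma} finds pseudo-Anosov words of bounded length, and Fujiwara and Tanaka \cite{FT} compare $L(S)$ with the drift of random walks on the curve graph. Distances in the curve graph can stay bounded while distances in $X$ tend to infinity, so these results do not control $L(S)$ in $X$.

\paragraph{The additive inequality.}
The multiplicative constant in Theorem~\ref{thm:bochi} cannot be removed by allowing longer words.

\begin{proposition}\label{prop:fail}
If $\xi\ge3$, there are sets $S\subset G$ of three elements with $L(S)$ arbitrarily large and $\ell(S)\le0.86\,L(S)$.
\end{proposition}

Together with \eqref{eq:BF}, this shows that an inequality $L(S)\le\lambda_k(S)+K$ holds for all finite $S\subset G$ if and only if $X$ is Gromov hyperbolic.

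\paragraph{The Berger--Wang identity.}
If $L(S)$ is replaced by $\ell(S)$, the multiplicative loss can be made arbitrarily small.

\begin{theorem}\label{thm:bw}
Every finite set $S\subset G$ satisfies $\ell(S)=\lim_k\lambda_k(S)$. More precisely, for all $m\ge1$ and $\varepsilon>0$ there is $k=k(\Sigma,m,\varepsilon)$ such that
\[
\lambda_k(S)\ge(1-\varepsilon)\,\ell(S)-\varepsilon
\]
whenever $S$ has at most $m$ elements.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:wp} recalls the coarse geometry of $X$ and derives Proposition~\ref{prop:fail} from Theorem~\ref{thm:twists}. Theorems~\ref{thm:one} and~\ref{thm:bochi} are proved in Section~\ref{sec:proofs}, Theorem~\ref{thm:bw} in Section~\ref{sec:bw}, and Theorem~\ref{thm:twists} in Section~\ref{sec:twists}. Section~\ref{sec:q} contains two questions. A construction in asymptotic cones, needed in Section~\ref{sec:twists}, is postponed to Appendix~\ref{app}.

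\section{The Weil--Petersson completion}\label{sec:wp}

\subsection{Strata and subsurface projections}

The symbol $O(1)$ and the words ``large'' and ``far'' refer to constants depending only on $\Sigma$. We write $s\lesssim t$ if $s\le Ct+C$ for such a constant $C$, and $s\asymp t$ if $s\lesssim t\lesssim s$. We put $[t]_A=t$ if $t\ge A$, and $[t]_A=0$ otherwise.

A \emph{domain} is an isotopy class of connected essential subsurfaces other than annuli and pairs of pants. We allow $\Sigma$ itself. A multicurve \emph{cuts} a domain or annulus $Y$ if it cannot be isotoped off $Y$. It then has a projection of diameter $O(1)$ to the curve graph $\C(Y)$, and $d_Y$ denotes the distance between projections \cite{MM2}. Two subsurfaces \emph{overlap} if they are neither disjoint nor nested. We use the following known results.

\begin{itemize}
\item[(P1)] \emph{Strata} \cite{Wo,Br}. The set $X_\Delta$ where a multicurve $\Delta$ is pinched is closed, convex, and fixed pointwise by the twists about $\Delta$. It is the $\ell^2$-product of the completed Teichm\"uller spaces of the components of $\Sigma\setminus\Delta$. We identify a pants decomposition $P$ with the point $X_P$. This is a quasi-isometry from the pants graph to $X$, and the decompositions containing $\Delta$ are $O(1)$-dense in $X_\Delta$. In particular, points of $X$ have projections to all domains, well defined up to $O(1)$.

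\item[(P2)] \emph{Distance formula} \cite[Thm.~6.12 and \S8]{MM2}, \cite{Br,BM}. For every large $A$, with constants depending on $A$,
\[
d(x,X_\Delta)\asymp\sum_{Y}[d_Y(x,\Delta)]_A ,
\]
where $Y$ runs over the domains cut by $\Delta$. When $\Delta$ is a pants decomposition, this estimates the distance between two points.

\item[(P3)] \emph{Hyperbolicity} \cite{MM1}. The graphs $\C(Y)$ are uniformly hyperbolic. The stable lengths on $\C(Y)$ of the pseudo-Anosov classes of a domain $Y$ have a uniform positive lower bound.

\item[(P4)] \emph{Bounded geodesic image} \cite[Thm.~3.1]{MM2}. Let $Y$ be a proper subdomain or a non-peripheral annulus of a domain $V$. If $d_Y(P,P')$ is large, then every geodesic of $\C(V)$ between the projections of $P$ and $P'$ has a vertex that does not cut $Y$, and so passes within $O(1)$ of $\partial Y$.

\item[(P5)] \emph{Behrstock's inequality} \cite{Be}. If $V,W$ are overlapping domains or annuli, both cut by $P$, then $\min\big(d_V(P,\partial W),d_W(P,\partial V)\big)=O(1)$.

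\item[(P6)] \emph{Hierarchy paths} \cite{MM2,Be}. Given a domain $V$ and $x,y\in X$, there is a path $Q_0,\dots,Q_N$ in the pants graph of $V$ such that, for every domain $Y\subset V$, the numbers $d_Y(x,Q_0)$ and $d_Y(y,Q_N)$ are $O(1)$ and
\[
d_Y(Q_i,Q_j)+d_Y(Q_j,Q_l)\le d_Y(Q_i,Q_l)+O(1)\qquad(i\le j\le l).
\]

\item[(P7)] \emph{Hyperbolic factors} \cite[\S\S4--5]{BBF}. There are a normal subgroup $G_0\le G$ of finite index, a partition of the domains into $G_0$-invariant families $\mathcal Y_1,\dots,\mathcal Y_r$, geodesic hyperbolic $G_0$-spaces $(Z_i,d_i)$, and coarsely $G_0$-equivariant maps $\Psi_i\colon X\to Z_i$ such that, for every large $A$,
\[
d_i(\Psi_ix,\Psi_iy)\asymp\sum_{Y\in\mathcal Y_i}[d_Y(x,y)]_A .
\]
\end{itemize}

In (P7) the construction of \cite{BBF} is applied to the non-annular subsurfaces only. The maps $\Psi_i$ are orbit maps, extended to $X$ using that $G_0$ acts coboundedly. We record two standard consequences.

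\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[i)] If $d_Y(x,\Delta)\le d_Y(u,u')+d_Y(v,v')+O(1)$ for all domains $Y$ cut by $\Delta$, then $d(x,X_\Delta)\lesssim d(u,u')+d(v,v')$.
\item[ii)] If $W$ is a proper domain or an annulus and $d_W(P,P')$ is large, then $d_Y(P,\partial W)\le d_Y(P,P')+O(1)$ for all domains $Y$ cut by $\partial W$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from (P2), since $[s+t+A]_{3A}\le3[s]_A+3[t]_A$. In ii), either $Y$ contains $W$, and (P4) applies, or $Y$ overlaps $W$. In the latter case one of $P,P'$ is far from $\partial Y$ in $\C(W)$. By (P5) it is within $O(1)$ of $\partial W$ in $\C(Y)$.
\end{proof}

\subsection{Failure of the additive inequality}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
As $\xi\ge3$, there is a multicurve $\Delta$ whose complement consists of pairs of pants and two domains $V_1,V_2$, each a one-holed torus or a four-holed sphere. Write $X_\Delta=X_1\times X_2$. Given a large $D$, use (P1) to choose curves $\alpha_i,\beta_i\subset V_i$ whose strata in $X_i$, which are points, are at distance $D+O(1)$. Let $a_i,b_i$ be the corresponding twists, and put
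\[
S=\{a_1a_2,\ b_1,\ b_2\}.
\]

The nearest point projection to $X_\Delta$ is $1$-Lipschitz and commutes with $S$, so $L(S)$ can be computed in $X_\Delta$. Let $x=(x_1,x_2)$. By Theorem~\ref{thm:twists} for $V_i$,
\[
d(x_i,a_ix_i)\ge\tau(a_ib_i)-d(x_i,b_ix_i)\ge2D-|S|_x-O(1).
\]
Hence $|S|_x\ge\sqrt2\,(2D-|S|_x)-O(1)$, and so $L(S)\ge(4-2\sqrt2)D-O(1)$.

Now take a word of length $n$ in which the three letters occur $n_0,n_1,n_2$ times. On $X_i$ it acts as a word in $a_i,b_i$ with at most $m_i=\min(n_0+1,n_i)$ maximal blocks of $b_i$'s. It therefore moves the fixed point of $a_i$ by at most $2m_i(D+O(1))$. If, say, $m_1\ge m_2$, then $2\sqrt{m_1^2+m_2^2}\le2m_1+m_2\le n+1$. Thus $\ell(S)\le D+O(1)$. Since $(4-2\sqrt2)^{-1}<0.86$, the proposition follows.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}\label{sec:proofs}

In the first proof, the pseudo-Anosov case adapts the idea behind the conjugator bound of Masur and Minsky \cite[\S7]{MM2}; see also \cite{Ta}.

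\begin{proof}[Proof of Theorem~\ref{thm:one}]
We use induction on $\xi$. For a pair of pants the space is a point. Inequality \eqref{eq:one} for $f^N$ implies it for $f$, with a constant depending on $N$, so we may replace $f$ by a bounded power. In particular we may assume that $f$ is pure \cite{Iv}: it preserves each curve of its canonical reduction system and each complementary piece, and it is trivial or pseudo-Anosov on each piece. We may also assume that $f\ne1$ and that $x$ is a pants decomposition.

\emph{Case 1: $f$ is reducible.} Let $W$ be a pseudo-Anosov piece. If there is none, then $f$ is a multitwist, and we let $W$ be an annulus around one of its twist curves. We claim that
\begin{equation}\label{eq:near}
d(x,X_{\partial W})\lesssim d(x,fx).
\end{equation}
If $x$ does not cut $W$, then $W$ is an annulus and $x\in X_{\partial W}$. Otherwise $d_W(x,f^Nx)$ grows at least linearly in $N$, with uniform constants; for a domain this is (P3). It is therefore large for a bounded $N$, and Lemma~\ref{lem:basic} gives \eqref{eq:near}.

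Let $x'$ be the projection of $x$ to $X_{\partial W}$, so that $d(x',fx')\le d(x,fx)$. On the factors of $X_{\partial W}$, the class $f$ acts by mapping classes $f_i$ of simpler surfaces, and $\tau(f)^2=\sum\tau(f_i)^2$. The induction hypothesis and Minkowski's inequality give \eqref{eq:one} at $x'$. By \eqref{eq:near} it holds at $x$.

\emph{Case 2: $f$ is pseudo-Anosov.} By (P3) we may assume that its stable length $t$ on $\C(\Sigma)$ is large. Then $f$ preserves a quasi-geodesic line in $\C(\Sigma)$ with uniform constants, and moves its points by $t+O(1)$.

Fix $0<\varepsilon<1$ and $y\in X$ with $d(y,fy)\le\tau(f)+\varepsilon$. After replacing $y$ by some $f^jy$, the nearest point projections of $x$ and $y$ to this line are within $t+O(1)$ of each other. Let $\sigma$ be a geodesic of $\C(\Sigma)$ from $x$ to $y$. Its projection to the line has diameter at most $t+O(1)$, so $\sigma$ and $f^3\sigma$ are at distance at least $t-O(1)$. We claim that for every domain $Y$,
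\begin{equation}\label{eq:quad}
d_Y(x,y)\le d_Y(x,f^3x)+d_Y(y,f^3y)+O(1).
\end{equation}
If $Y\neq\Sigma$, then $\partial Y$ is far from $\sigma$ or from $f^3\sigma$. By (P4), one of $d_Y(x,y)$ and $d_Y(f^3x,f^3y)$ is $O(1)$, which gives \eqref{eq:quad}. For $Y=\Sigma$, consider a geodesic quadrilateral with opposite sides $\sigma$ and $f^3\sigma$. These sides are far apart, so the other two come within $O(1)$ of each other. This gives \eqref{eq:quad} again.

Lemma~\ref{lem:basic} now yields $d(x,y)\lesssim d(x,fx)+d(y,fy)\lesssim d(x,fx)$. Since
\[
d(x,f^nx)\le n(\tau(f)+\varepsilon)+2d(x,y),
\]
we conclude by letting $\varepsilon\to0$.
\end{proof}

For Theorem~\ref{thm:bochi} we apply \eqref{eq:BF} in each factor $Z_i$, as is done in the study of uniform growth \cite{WY}. This gives a point of small displacement in each factor, and we must realize these points by a single point of $X$. The next lemma lets us do so one factor at a time. Triangles are taken to be $\delta$-thin in the tripod sense.

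\begin{lemma}\label{lem:segment}
Let $T$ be a finite set of isometries of a geodesic $\delta$-hyperbolic space, and let $z$ be any point. For some $t\in T$, a geodesic $[z,tz]$ contains a point $q$ with $|T|_q\le3L(T)+3+6\delta$.
\end{lemma}

\begin{proof}
Choose $o$ with $\Lambda:=|T|_o\le L(T)+1$, and choose $t\in T$ minimizing the Gromov product $(z|tz)_o$. Let $p\in[o,z]$ be at distance $(z|tz)_o$ from $o$. It lies within $\delta$ of a point $q\in[z,tz]$.

Let $u\in T$. By the choice of $t$, the point $p$ is within $\delta$ of $[o,uz]$, hence within $\Lambda+2\delta$ of a point $p'\in u[o,z]$. The distance $d(uo,p')$ differs from $d(o,p)=d(uo,up)$ by at most $2\Lambda+2\delta$. Thus $d(p,up)\le3\Lambda+4\delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bochi}]
\emph{Step 1. The $\Psi_i$-image of a hierarchy path in $\Sigma$ passes within $O(1)$ of every point of a geodesic joining its ends.}

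Let $P_0,\dots,P_m$ be points of the path, in order. For large $A$, (P6) gives
\[
\sum_j[d_Y(P_{j-1},P_j)]_{2A}\le2\,[d_Y(P_0,P_m)]_A ,
\]
because each non-zero term on the left contributes its own value, less $O(1)$, to $d_Y(P_0,P_m)$. Choose the $P_j$ successively along the whole path, so that consecutive images in $Z_i$ are at distance $R+O(1)$ for a large constant $R$. Summing over $Y\in\mathcal Y_i$ and using (P7), we get $|j-l|\lesssim d_i(\Psi_iP_j,\Psi_iP_l)$. So these images form a uniform quasi-geodesic, and the Morse lemma applies.

\emph{Step 2. Every finite $T\subset G_0$ satisfies $L(T)\lesssim\lambda_2(T)$.}

By (P2) and (P7), $d(x,y)\asymp\sum_id_i(\Psi_ix,\Psi_iy)$. In particular, stable lengths in $Z_i$ are at most a constant multiple of those in $X$. By \eqref{eq:BF}, the joint minimal displacement of $T$ in each $Z_i$ is $\lesssim\lambda_2(T)$, where $\lambda_2$ is measured in $X$.

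Suppose that $x\in X$ satisfies $|T|_{\Psi_jx}\lesssim\lambda_2(T)$ for all $j<i$. By Lemma~\ref{lem:segment} and Step~1, there are $t\in T$ and a point $x'$ on a hierarchy path from $x$ to $tx$ with $|T|_{\Psi_ix'}\lesssim\lambda_2(T)$. For $j<i$, (P6) and (P7) give
\[
d_j(\Psi_jx,\Psi_jx')\lesssim d_j(\Psi_jx,\Psi_jtx)\lesssim\lambda_2(T).
\]
So $x'$ satisfies the hypothesis for all $j\le i$. After $r$ steps we reach a point $x$ with $|T|_x\lesssim\lambda_2(T)$.

\emph{Step 3. The general case.}

Let $N=[G:G_0]$ and $T=G_0\cap\bigcup_{1\le j\le2N}S^j$. By Step~2 there is $x$ with $|T|_x\lesssim\lambda_{4N}(S)$. The semigroup $F$ generated by the image of $S$ in $G/G_0$ is a finite group. Represent each $c\in F$ by a positive word $w_c$ of length less than $N$, possibly empty. For $s\in S$ and $u=w_{(cs)^{-1}}$, we have
\[
w_c\,s\,w_{cs}^{-1}=(w_csu)(w_{cs}u)^{-1},
\]
and both words in parentheses lie in $T\cup\{1\}$. Hence the points $y_c=w_c^{-1}x$ satisfy $d(sy_{cs},y_c)\le2|T|_x$.

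Let $y$ be the barycenter of the family $(y_c)_{c\in F}$. In a complete CAT(0) space, the distance between the barycenters of two such families is at most the mean distance between corresponding points \cite{St}. Therefore $|S|_y\le2|T|_x\lesssim\lambda_{4N}(S)$.
\end{proof}

\section{The Berger--Wang identity}\label{sec:bw}

\subsection{A criterion for CAT(0) spaces}

In a CAT(0) space, positive drift produces words whose first few powers are almost aligned. This principle is used for random walks in \cite{HIJKW,Sc}. We apply it to a maximizing measure, and then use \eqref{eq:one} to pass from finitely many powers to the stable length.

\begin{proposition}\label{prop:bw}
Let $S$ be a finite set of isometries of a complete CAT(0) space. Suppose that, for some point $x$ and some $C$, inequality \eqref{eq:one} holds for all $n$ and all $f\in\bigcup_jS^j$. Then $\lambda_k(S)\to\ell(S)$.
\end{proposition}

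\begin{proof}
For such an $f$, put $a_j=d(x,f^jx)$ and $h=(a_1^2-a_2^2/4)^{1/2}$. By the CAT(0) inequality, $f^jx$ is within $h$ of the midpoint of $[f^{j-1}x,f^{j+1}x]$. Convexity of $d(x,\cdot)$ gives $a_{j+1}-2a_j+a_{j-1}\ge-2h$, whence $a_N\ge Na_1-N^2h$. With \eqref{eq:one} we obtain
\begin{equation}\label{eq:two}
\tau(f)\ge a_1-Nh-\frac{C(a_1+1)}N\qquad(N\ge1).
\end{equation}

We may assume $\ell=\ell(S)>0$. By the subadditive variational principle \cite[Appendix]{Mo}, there is an ergodic measure for the shift $\sigma$ on $S^{\mathbb Z}$ whose drift is $\ell$. For $s=(s_j)\in S^{\mathbb Z}$ put
\[
x_n^+(s)=s_1\cdots s_nx,\qquad x_n^-(s)=(s_{-n+1}\cdots s_0)^{-1}x .
\]
By the theorem of Karlsson and Margulis \cite{KM}, almost surely there are geodesic rays $\gamma^\pm$ from $x$ with $d(x_n^\pm,\gamma^\pm(\ell n))=o(n)$. Also $d(x_n^-,x_n^+)/n\to2\ell$ in probability, by stationarity.

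Fix $0<\eta<\ell/2$. By these facts and convexity of the metric, for $n$ large there is a set $E$ of positive measure on which:
\begin{itemize}
\item[a)] $|d(x,x_m^\pm)-\ell m|\le\eta m$ for all $m\ge n$;
\item[b)] for all $m\ge n$, the point at fraction $n/m$ along $[x,x_m^\pm]$ is within $\eta n$ of $x_n^\pm$;
\item[c)] $d(x_n^-,x_n^+)\ge(2\ell-\eta)n$.
\end{itemize}
As $S$ is finite, we may shrink $E$ so that $x_n^+$ and $x_n^-$ are constant on it. By Poincar\'e recurrence there are $s\in E$ and $m\ge n$ with $\sigma^ms\in E$.

Let $f=s_1\cdots s_m$. Then $fx=x_m^+(s)$ and $f^{-1}x=x_m^-(\sigma^ms)$. Convexity, b) and c) give
\[
a_2=d(f^{-1}x,fx)\ge(2\ell-3\eta)m .
\]
With a), this yields $h^2\le5\ell\eta m^2$. By \eqref{eq:two},
\[
\frac{\tau(f)}m\ge\ell-\eta-N\sqrt{5\ell\eta}-\frac{C(\ell+\eta+1)}N .
\]
Taking first $N$ large and then $\eta$ small, we make the right side as close to $\ell$ as we wish.
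\end{proof}

\subsection{Uniformity}

As in \cite[\S5]{OR}, a lower bound for the stable length in terms of finitely many iterates makes the stable length continuous. We use this for a sequence of rescaled actions.

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
It is enough to prove the second assertion. Suppose that it fails for some $m$ and $\varepsilon$. Then there are sets $S_n$, each listed as an $m$-tuple, with
\[
\lambda_n(S_n)<\ell(S_n)-\varepsilon(\ell(S_n)+1).
\]
Put $R_n=L(S_n)+1$. By Theorem~\ref{thm:bochi}, there is $\varepsilon'>0$ such that $\lambda_n(S_n)\le\ell(S_n)-\varepsilon'R_n$ for all $n$.

Choose $x_n$ with $|S_n|_{x_n}\le R_n$, and fix a non-principal ultrafilter $\omega$. The ultralimit of $(X,d/R_n,x_n)$ is a complete CAT(0) space \cite[II.3.10]{BH}, with a base point $x$ and a limit tuple $S_\omega$ of isometries. A positive word $w$ in $m$ letters defines isometries $w_n$ and $w_\omega$. By Theorem~\ref{thm:one},
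\[
0\le\frac{d(x_n,w_n^Nx_n)}{NR_n}-\frac{\tau(w_n)}{R_n}\le\frac{C(|w|+1)}N .
\]
Hence $\tau(w_\omega)=\lim_\omega\tau(w_n)/R_n$, and \eqref{eq:one} holds for $w_\omega$ at $x$. Proposition~\ref{prop:bw} gives
\[
\ell(S_\omega)=\sup_w\frac{\tau(w_\omega)}{|w|}\le\lim\nolimits_\omega\frac{\ell(S_n)}{R_n}-\varepsilon' .
\]
But $|S_\omega^N|_x=\lim_\omega|S_n^N|_{x_n}/R_n\ge N\lim_\omega\ell(S_n)/R_n$ for every $N$. This is a contradiction.
\end{proof}

\section{Pairs of Dehn twists}\label{sec:twists}

Theorem~\ref{thm:twists} comes from the fact that, at large scales, even a single twist displaces points as a reflection in its stratum would.

\begin{proposition}\label{prop:mid}
There is $K_0=K_0(\Sigma)$ such that, if $b$ is a non-zero power of the twist about $\beta$ and $x\in X$, then the midpoint of $[x,bx]$ is within $K_0$ of $X_\beta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
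Let $D=d(X_\alpha,X_\beta)$. The midpoint of a segment from $X_\alpha$ to $X_\beta$ is moved by $a$ and by $b$ at most the length of that segment. So $\tau(ab)/2\le L(\{a,b\})\le D$.

For any $x$, the midpoints of $[x,a^{-1}x]$ and $[x,bx]$ are at distance at most $\frac12d(a^{-1}x,bx)=\frac12d(x,abx)$. By Proposition~\ref{prop:mid} they are at distance at least $D-2K_0$. Now take the infimum over $x$.
\end{proof}

\subsection{Twists and Gromov products}

Fix $\beta$, and let $b$ denote any non-zero power of its twist. In this subsection all domains are cut by $\beta$, and $y,z,z'$ are pants decompositions. Put
\[
\gp{y,z}{V}=\tfrac12\big(d_V(\beta,y)+d_V(\beta,z)-d_V(y,z)\big).
\]
We will use the following topological fact:
\begin{equation}\label{eq:int}
\text{if $V$ and $W$ are equal or disjoint, then $V$ and $bW$ are not disjoint.}
\end{equation}
Indeed, choose curves $\gamma\subset V$ and $\gamma'\subset W$ that cross $\beta$ and satisfy $i(\gamma,\gamma')=0$. If $b$ is the $k$-th power of the twist, then $i(\gamma,b\gamma')=|k|\,i(\gamma,\beta)\,i(\gamma',\beta)>0$ by \cite[Prop.~3.4]{FM}.

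\begin{lemma}\label{lem:trans}
Let $r$ be large, and suppose that $\gp{y,z}{V}\ge r$ and $\gp{y,z'}{W}\ge r$. If $V$ and $W$ are not disjoint, then $\gp{z,z'}{V}\ge r/3$ or $\gp{z,z'}{W}\ge r/3$.
\end{lemma}

\begin{proof}
If $V=W$, this follows from hyperbolicity.

Suppose that $V$ and $W$ overlap. By (P5) and symmetry we may assume $d_W(\beta,\partial V)=O(1)$. Then $y$ and $z'$ are both far from $\partial V$ in $\C(W)$, so (P5) gives $d_V(y,z')=O(1)$. Hence $\gp{z,z'}{V}\ge r-O(1)$.

By symmetry, the remaining case is $V\subsetneq W$. By (P4), $\partial V$ lies within $O(1)$ of the geodesics of $\C(W)$ from $\beta$ to $y$ and from $\beta$ to $z$. If $d_W(\beta,\partial V)\ge r/2$, then $\gp{y,z}{W}\ge r/2-O(1)$, and so $\gp{z,z'}{W}\ge r/2-O(1)$. Otherwise $\partial V$ is far from the geodesic from $y$ to $z'$. Then $d_V(y,z')=O(1)$ by (P4), and we finish as before.
\end{proof}

\begin{lemma}\label{lem:twist}
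For all $y,z,V,W$ and $b$, we have $\min\big(\gp{y,z}{V},\gp{y,bz}{W}\big)=O(1)$.
\end{lemma}

\begin{proof}
Write $d_\beta$ for the distance in the annulus around $\beta$. If $\gp{z,z'}{V}$ is large, then $z$ and $z'$ cross $\beta$ and $d_\beta(z,z')=O(1)$. This follows from (P4) if $\beta\subset V$, and from (P5) otherwise.

We first show that
\begin{equation}\label{eq:self}
\gp{z,bz}{V}=O(1)\quad\text{for all $z$, $V$ and $b$.}
\end{equation}
Suppose that $\gp{z,bz}{V}=r$ is large. Then also $\gp{bz,b^2z}{bV}=r$. By \eqref{eq:int} and Lemma~\ref{lem:trans}, $\gp{z,b^2z}{V'}\ge r/3$ for some $V'$. Repeating this with $b^2,b^4,\dots$, we find that $d_\beta(z,b^{2^j}z)=O(1)$ as long as $r/3^j$ is large. But $d_\beta(z,b^{2^j}z)\ge2^j-O(1)$. This bounds $r$ and proves \eqref{eq:self}.

Now suppose that $\gp{y,z}{V}$ and $\gp{y,bz}{W}$ are both large. By Lemma~\ref{lem:trans} and \eqref{eq:self}, $V$ is disjoint from $W$. The products $\gp{z,y}{V}$ and $\gp{z,b^{-1}y}{b^{-1}W}$ are large as well. For the same reason, $V$ is disjoint from $b^{-1}W$. This contradicts \eqref{eq:int}.
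\end{proof}

\subsection{Proof of Proposition~\ref{prop:mid}}

Consider curves $\beta_n$, points $p_n\in X_{\beta_n}$ and numbers $R_n\to\infty$. Let $X_\omega$ be the ultralimit of $(X,d/R_n,p_n)$, and let $B\subset X_\omega$ be the limit of the strata $X_{\beta_n}$. Then $X_\omega$ is a complete CAT(0) space and $B$ is closed and convex. We represent points of $X_\omega$ by sequences of pants decompositions, and form Gromov products with respect to $\beta_n$.

Let $(V_n)$ be a sequence of domains with $V_n$ cut by $\beta_n$. A \emph{half-space with support} $(V_n)$ is an open set $H\subset X_\omega\setminus B$ such that:
\begin{itemize}
\item $X_\omega\setminus H$ is convex;
\item $\lim_\omega\gp{y_n,z_n}{V_n}=\infty$ whenever $(y_n)$ and $(z_n)$ represent points of $H$.
\end{itemize}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:half}
Every point of $X_\omega\setminus B$ lies in a half-space.
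\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mid}]
Suppose that there are $\beta_n$, $b_n$ and $x_n$ such that the midpoints $m_n$ of $[x_n,b_nx_n]$ satisfy $R_n=d(m_n,X_{\beta_n})\to\infty$. Let $p_n$ be the projection of $m_n$ to $X_{\beta_n}$, and form $X_\omega$. We obtain points $m,p$ with $p\in B$ and $d(m,p)=d(m,B)=1$. We also obtain an isometry $b$ which fixes $B$ pointwise and sends a half-space with support $(V_n)$ to one with support $(b_nV_n)$.

Call two points \emph{linked} if, for all representatives $(y_n)$ and $(z_n)$, there are domains $V_n$ with $\lim_\omega\gp{y_n,z_n}{V_n}=\infty$. Points in a common half-space are linked. Lemmas~\ref{lem:trans} and~\ref{lem:twist} give:
\begin{itemize}
\item[(L1)] if two half-spaces meet and their supports are not disjoint ($\omega$-almost surely), then each point of one is linked to each point of the other;
\item[(L2)] for every $z$, no point is linked to both $z$ and $bz$.
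\end{itemize}
As half-spaces are open, (L2) implies:
\begin{itemize}
\item[(L3)] if a connected set $J$ is covered by half-spaces that each contain $z$ or $bz$, then $J$ cannot meet both a half-space containing $z$ and one containing $bz$.
\end{itemize}

\emph{Step 1. For every $z\in X_\omega$, the midpoint of $[z,bz]$ lies in $B$.}

Suppose that $[z,bz]$ misses $B$. By Lemma~\ref{lem:half} it is covered by half-spaces. Each of these contains $z$ or $bz$, because its complement is convex. This contradicts (L3). So $[z,bz]$ meets $B$, and a point of $B$ is equidistant from $z$ and $bz$.

\emph{Step 2. Construction of a flat strip.}

Let $D_n=d(x_n,m_n)$. Since $m\notin B$, Step~1 forces $\lim_\omega D_n/R_n=\infty$. So the segments $[x_n,b_nx_n]$ converge to a line $\gamma$ through $m$, and the segments $[p_n,x_n]$ converge to a ray $\rho$ from $p$. The rays $\rho$ and $b\rho$ are asymptotic to the two ends of $\gamma$. Define
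\[
\varphi(w)=\lim\nolimits_\omega\frac{d(w_n,x_n)-D_n}{R_n}.
\]
This function is convex and $1$-Lipschitz. By the triangle inequality, $\varphi(w)+\varphi(b^{-1}w)\ge0$ for all $w$. Moreover $\varphi(m)=\varphi(b^{-1}m)=0$.

By Step~1, the midpoint of $[b^{-1}m,m]$ lies in $B$. Its distance to $m$ is at most $1$, so it equals $p$. Convexity gives $\varphi(p)\le0$, and since $bp=p$ we get $\varphi(p)=0$. Hence $\varphi(\rho(t))=-t$ and $\varphi(b\rho(t))=t$, so $\rho\cup b\rho$ is a geodesic line.

By the flat strip theorem \cite[II.2.13]{BH}, this line and $\gamma$ bound a flat strip. Give it coordinates $(t,s)$ with $s\ge0$, $\rho(t)=(-t,0)$ and $b\rho(t)=(t,0)$. The $1$-Lipschitz function $\varphi$ equals $t$ on the line $s=0$, and therefore on the whole strip. Thus $m=(0,1)$, and the strip is $\mathbb R\times[0,1]$.

A point of $B$ in the strip is equidistant from $(-1,0)$ and $(1,0)$, so it lies on $[p,m]$. As $d(m,B)=1$, the strip meets $B$ only at $p$.

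\emph{Step 3. The strip cannot exist.}

Let $H_0$ be a half-space containing $(-1,0)$. For $T$ large and $s\in[0,1]$, the segment from $p$ to $(-T,s)$ meets $H_0$. The complement of $H_0$ is convex and contains $p$, so $(-T,s)\in H_0$. The same argument applies to $bH_0$, which contains $(1,0)$. Hence, for some $N\ge1$,
\[
(-\infty,-N]\times[0,1]\subset H_0,\qquad[N,\infty)\times[0,1]\subset bH_0 .
\]
Put $z=(-3N,0)$, so that $bz=(3N,0)$, and let $J=[-N,N]\times\{\frac12\}$. The segment $J$ misses $B$ and meets both $H_0$ and $bH_0$. By Lemma~\ref{lem:half} and (L3), some point $y=(t,\frac12)\in J$ lies in a half-space $H$ containing neither $z$ nor $bz$.

Let $w^\pm=(2t\pm3N,1)$. The point $y$ lies on $[z,w^+]$ and on $[bz,w^-]$. Therefore $w^-\in H\cap H_0$ and $w^+\in H\cap bH_0$. By \eqref{eq:int}, the support of $H$ fails to be disjoint from that of $H_0$ or from that of $bH_0$. In the first case, (L1) shows that $w^+$ is linked to $z$. It is also linked to $bz$, since both lie in $bH_0$. In the second case, $w^-$ is likewise linked to both $z$ and $bz$. Either case contradicts (L2).
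\end{proof}

\section{Questions}\label{sec:q}

\subsection{Dependence on the number of generators}
The constants in Theorem~\ref{thm:bochi} do not depend on the size of $S$. Our proof of Theorem~\ref{thm:bw} uses recurrence of a finite block, and does not give this. Can the length $k$ there be chosen independently of $m$?

\subsection{Optimal constants}
What is the limit inferior of $\ell(S)/L(S)$ as $L(S)\to\infty$? It equals $1$ for $\xi\le2$, and lies in $(0,0.86]$ for $\xi\ge3$. It would also be of interest to have an explicit value for $K$ in Theorem~\ref{thm:twists}, which our limiting argument does not provide.

\appendix
\section{Half-spaces in asymptotic cones}\label{app}

The function $h$ below is a form of the tree-valued projections of Behrstock and Minsky \cite{BM}; see also \cite{BDS}. We construct it directly, and combine it with the convexity of strata.

\begin{proof}[Proof of Lemma~\ref{lem:half}]
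We omit the index $n$, and take all limits along $\omega$. Let $y$ represent a point outside $B$. Fix a large threshold $A$, and for a domain $V$ put
\[
\Phi(V)=\sum_{Y}[d_Y(\beta,y)]_A ,
\]
where $Y$ runs over the domains contained in $V$ and cut by $\beta$. By (P2), $0<\lim\Phi(\Sigma)/R<\infty$. Among the sequences of domains with $\lim\Phi(V)/R>0$, choose one of least complexity. Then $\beta$ cuts $V$, and $\sup_{W\subsetneq V}\Phi(W)=o(R)$.

Let $v_0,\dots,v_N$ be a geodesic of $\C(V)$ from $\beta$ to $y$. By (P4), each $Y\subsetneq V$ contributing to $\Phi(V)$ is disjoint from some vertex $v_{j(Y)}$. Summing over these $Y$, define
\[
F(s)=s+\sum_{j(Y)\le s}d_Y(\beta,y)\qquad(0\le s\le N).
\]
The domains with $j(Y)=s$ lie in the at most two components of $V\setminus v_s$. So $F(0)$ and all increments of $F$ are uniformly $o(R)$, while $F(N)=\Phi(V)+O(1)$.

For a pants decomposition $w$, let $v_{s(w)}$ be a vertex of the geodesic nearest to the projection of $w$, and set
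\[
h(w)=\lim F(s(w))/R .
\]

\emph{The function $h$ is well defined and Lipschitz on $X_\omega$.} Suppose that $j(Y)$ lies between $s(w)$ and $s(w')$, far from both, with $s(w)<s(w')$. Then $\partial Y$ is far from the geodesics of $\C(V)$ joining $\beta$ to $w$ and $w'$ to $y$. By (P4),
\[
d_Y(w,w')\ge d_Y(\beta,y)-O(1)\ge\tfrac12d_Y(\beta,y).
\]
Also $|s(w)-s(w')|\le d_V(w,w')+O(1)$. By (P2), $|F(s(w))-F(s(w'))|\lesssim d(w,w')+o(R)$, as required.

Let $H=\{h>0\}$. This set is open and contains $y$, where $h$ is maximal. It misses $B$, since $s(w)=O(1)$ when $w$ contains $\beta$. If $w$ and $w'$ represent points of $H$, then $s(w)$ and $s(w')$ tend to infinity, and hence so does
\[
\gp{w,w'}{V}\ge\min\big(s(w),s(w')\big)-O(1).
\]
It remains to show that $\{h=0\}$ is convex.

\emph{A convex set at each level.} Let $0<c<h(y)$, and choose $s$ with $\lim F(s)/R=c$. Let $P$ be a pants decomposition containing $\beta$. A hierarchy path in $V$ from $P$ to $y$ contains a pants decomposition $Q$ of $V$ with $d_V(Q,v_s)=O(1)$. Put $\Delta=\partial V\cup Q$, and let $B_c\subset X_\omega$ be the limit of the strata $X_\Delta$. By (P1), $B_c$ is closed and convex, and $h=c$ on $B_c$. We claim that, for some constant $C$,
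\begin{equation}\label{eq:neck}
h(w)<c<h(w')\quad\Longrightarrow\quad d(w,B_c)\le C\,d(w,w').
\end{equation}

Under the hypothesis, $s-s(w)$ and $s(w')-s$ tend to infinity. So $d_V(w,w')\to\infty$, and $v_s$ lies within $O(1)$ of a geodesic of $\C(V)$ from $w$ to $w'$. By Lemma~\ref{lem:basic}~i), it suffices to check that $d_Y(w,\Delta)\le d_Y(w,w')+O(1)$ for each domain $Y$ cut by $\Delta$. There are four cases.
\begin{itemize}
\item If $\partial V$ cuts $Y$, use Lemma~\ref{lem:basic}~ii).
\item If $Y=V$, use the position of $v_s$ just described.
\item If $Y\subsetneq V$ and $\partial Y$ is far from $v_s$, then $\partial Y$ is far from one of the geodesics joining $Q$ to $w$ and to $w'$. By (P4), one of $d_Y(w,Q)$ and $d_Y(w',Q)$ is $O(1)$.
\item If $Y\subsetneq V$ and $\partial Y$ is within $O(1)$ of $v_s$, then $d_Y(w,P)$ and $d_Y(w',y)$ are $O(1)$ by (P4). Moreover $d_Y(P,Q)\le d_Y(P,y)+O(1)$ by (P6).
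\end{itemize}
This proves \eqref{eq:neck}.

\emph{Conclusion.} Suppose that $h$ vanishes at both ends of a geodesic segment and is positive at an interior point $u$. Choose $c\in(0,h(u))$ such that $h$ is not identically $c$ on any non-degenerate subsegment. This excludes only countably many values.

On each side of $u$, the closures of $\{h<c\}$ and $\{h>c\}$ are non-empty and cover that part of the segment. So they share a point, which lies in $B_c$ by \eqref{eq:neck}. Convexity of $B_c$ gives $u\in B_c$, contradicting $h(u)>c$.
\end{proof}

\end{document}
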